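\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathbf m}
\newcommand{\pr}[2]{\langle #1\rangle_{#2}}

\title{A short proof of the overlap bounds\\ for independent random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Ascenzo and Michielan showed that, for fixed $d\ge3$, two independent random
$d$-regular graphs on $n$ vertices have maximum edge overlap
$n+\Theta_{\Pp}(n/\log n)$, with explicit constants on both sides. Their lower
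bound relies on the cycle-factor theorem of Kahn, Lubetzky and Wormald. We give
a short, self-contained proof of both bounds, with the same constants, which
uses neither that theorem nor Hamiltonicity. Because the overlap is
concentrated, a rough second-moment estimate for cycle factors is enough. We
obtain this estimate, for all $d\ge3$, from Landau's inequality for the roots of
a polynomial.
\end{abstract}

\section{Introduction}\label{sec:intro}

To compare two networks whose vertices carry no names, one can superimpose them
so that as many edges as possible coincide. When the networks are independent
and random, the result measures how much agreement is created by the choice of
correspondence alone.

\begin{definition}[Overlap and surplus]
The \emph{maximum overlap} and the \emph{surplus} of two graphs $G_1,G_2$ on
$[n]=\{1,\dots,n\}$ are
\[
 M_n=\max_{\pi}\,\bigl|\pi(E(G_1))\cap E(G_2)\bigr|,
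 \qquad S_n=M_n-n,
\]
where $\pi$ ranges over the permutations of $[n]$.
\end{definition}

For $d$-regular graphs the edge edit distance equals $dn-2M_n$, so bounds on
the overlap are also bounds on that distance.

\paragraph{Related work}
Bollob\'as and Riordan~\cite{BR} showed that independent copies of $G(n,c/n)$
with $c>1$ are typically at linear edit distance. Ding, Du and Gong~\cite{DDG}
found the asymptotic overlap for $G(n,n^{-\alpha})$ with $1/2<\alpha<1$. For
random $d$-regular graphs with $d\ge3$, the Hamiltonicity theorem of Robinson
and Wormald~\cite{RW} gives $S_n\ge0$ with high probability, and D'Ascenzo and
Michielan~\cite{DM} determined the order of $S_n$.

The lower bound in~\cite{DM} aligns two spanning collections of cycles of
logarithmic length. Their existence is taken from Kahn, Lubetzky and
Wormald~\cite{KLW}, who prove it for $d=3$ and remark that the method extends to
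larger degrees. That proof combines small subgraph conditioning with a delicate
second-moment analysis, based on sharp estimates for renewal processes without
replacement. To this input, \cite{DM} adds a local sparsity lemma, a density
estimate valid for all cycle factors at once, a star construction, and a
coupling that removes a divisibility condition.

\subsection{Main results}

Let
\[
 a_d=\log(d-1)+\frac{d-2}{2}\log\frac{d-2}{d},
 \qquad
 b_d=d\log(d-1)-(d-2)\log(d+1).
\]
Both constants are positive for $d\ge3$. We reprove the main result
of~\cite{DM}, which appears there as Theorems~1.4 and~1.5.

\begin{theorem}[D'Ascenzo and Michielan]\label{thm:main}
Fix $d\ge3$ and $\eps>0$, and let $G_1,G_2$ be independent uniform simple
$d$-regular graphs on $[n]$. As $n\to\infty$ with $dn$ even,
\[
 \Pp\left((a_d-\eps)\frac n{\log n}\le S_n\le(b_d+\eps)\frac n{\log n}\right)
 \longrightarrow1 .
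\]
\end{theorem}

In particular, $M_n/n\to1$ in probability. Our upper bound is a condensed form
of the argument in~\cite{DM}. The lower bound keeps their idea of aligning short
cycles and gaining one further edge per cycle, but its proof is new. It rests on
two observations.

First, the cycles do not have to be found. The overlap is concentrated, so it
suffices to reach the desired value with probability $\exp(-o(n/\log^2n))$. We
may therefore plant the cycles, provided that the normalised second moment of
their count is $\exp(o(n/\log^2n))$. This way of combining a weak second moment
with a martingale inequality is due to Frieze~\cite{Frieze}. Once the cycles are
planted, the other edges are uniformly random and can be aligned greedily.

Second, a bound of this accuracy has a short proof. As in~\cite{RW,KLW}, we
split the intersection of two factors into paths, and as in~\cite{KLW} we meet a
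renewal generating function. We evaluate it at the geometric mean of the
empirical distribution of the path lengths and a distribution with a geometric
tail. For every list of lengths, Landau's inequality then bounds all but one of
the relevant roots. No renewal theorem or Laplace approximation is needed.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} sets up the model and the two standard inequalities
that we use. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and
lower bounds, and Section~\ref{sec:discussion} contains closing remarks. One
elementary calculation is placed in Appendix~\ref{app:parameter}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $n$ is large, and implicit constants depend only on $d$
and on the fixed parameters $\eps,\eta$. We write
\[
 (N)_t=N(N-1)\cdots(N-t+1),\qquad \pr Nt=(N-1)(N-3)\cdots(N-2t+1),
\]
and take $0^0=1$.

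\subsection{The configuration model}

Give each vertex of $[n]$ a set of $d$ half-edges, and pair all $dn$ half-edges
uniformly at random. The resulting multigraph is simple with probability bounded
away from zero, and it is then a uniform simple $d$-regular
graph~\cite{Wormald}. It thus suffices to prove Theorem~\ref{thm:main} for two
independent uniform pairings, which we also call $G_1,G_2$. In computing $M_n$
we discard loops and merge parallel edges.

A uniform pairing of $N$ points contains $t$ given disjoint pairs with
probability $1/\pr Nt$. An \emph{embedding} of a simple graph $H$ consists of an
injection $V(H)\to[n]$ and, for each $x\in V(H)$, an injection from the edges at
$x$ to the half-edges at the image of $x$. An embedding specifies $|E(H)|$
disjoint pairs, and it \emph{occurs} if the pairing contains all of them. For a
$2$-regular graph on $v$ vertices, the expected number of embeddings that occur
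is
\[
 \mu_v=\frac{(n)_v\,[d(d-1)]^v}{\pr{dn}{v}} .
\]
Both constants in Theorem~\ref{thm:main} come from this quantity.

\begin{lemma}[The two constants]\label{lem:constants}
We have $\log\mu_n=a_dn+O(\log n)$, and $\log\mu_v\le\frac12b_dn+O(\log n)$
uniformly for $v\le n$.
\end{lemma}

\begin{proof}
Stirling's formula gives $\log\mu_v=nf(v/n)+O(\log n)$, where
\[
 f(x)=x\log[d(d-1)]-(1-x)\log(1-x)+\frac{d-2x}2\log(d-2x)-\frac d2\log d .
\]
The derivative $f'(x)=\log\frac{d(d-1)(1-x)}{d-2x}$ is positive for
$x<d/(d+1)$ and negative for $d/(d+1)<x<1$. Substitution gives $f(1)=a_d$ and
$f(d/(d+1))=b_d/2$.
\end{proof}

\subsection{Two standard inequalities}

A \emph{switching} replaces two pairs by two other pairs on the same four
half-edges. It changes $M_n$ by at most $2$. Expose the $dn$ pairs of $G_1$ and
$G_2$ one at a time, always pairing the first unpaired half-edge. The
completions corresponding to two choices of partner are in bijection through a
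single switching, so the Doob martingale of $M_n$ has increments of absolute
value at most $2$. The Azuma--Hoeffding inequality gives
(compare~\cite[Theorem~2.19]{Wormald})
\begin{equation}\label{eq:azuma}
 \Pp\bigl(|M_n-\Ee M_n|\ge t\bigr)\le2\exp\left(-\frac{t^2}{8dn}\right).
\end{equation}

We also use Landau's inequality~\cite{Landau}. If the polynomial
$P(y)=y^k+c_1y^{k-1}+\dots+c_k$ has complex roots $y_1,\dots,y_k$, then
\begin{equation}\label{eq:landau}
 \prod_{i=1}^k\max\{1,|y_i|\}^2\le1+\sum_{\ell=1}^k|c_\ell|^2 .
\end{equation}
Indeed, the left side is the geometric mean of $|P|^2$ on the unit circle, by
Jensen's formula, and the right side is its arithmetic mean.

\section{The upper bound}\label{sec:upper}

Following~\cite{DM}, we pass to a common subgraph of minimum degree at least two
and apply the first-moment method.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
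Let $s=\lceil(b_d+\eps)n/\log n\rceil$. Let $\mathcal H_v$ be the set of simple
graphs on $[v]$ with $v+s$ edges and all degrees between $2$ and $d$, and let
$X_H(G)$ count the embeddings of $H$ that occur in $G$. Put
\[
 W_v=\frac1{v!}\sum_{H\in\mathcal H_v}X_H(G_1)X_H(G_2).
\]
Suppose that $M_n\ge n+s$. In an optimal intersection, take a minimal subgraph
with $|E|-|V|\ge s$. By minimality, it has $|E|-|V|=s$ and no vertex of degree
less than two. If it has $v$ vertices, then its $v!$ labellings show that
$W_v\ge1$.

The degrees of a graph in $\mathcal H_v$ exceed $2$ by a total of $2s$, so there
are at most $\binom{v+2s}{2s}=e^{o(n)}$ degree sequences. Each graph with a
given degree sequence arises from at least $2^v$ of the $(2v+2s-1)!!$ pairings
with those degrees. As $(2v+2s-1)!!\le2^{v+s}(v+s)!\le2^vv!\,(4n)^s$, we get
\[
 |\mathcal H_v|\le e^{o(n)}\,v!\,n^s .
\]
For $H\in\mathcal H_v$, the $2s$ additional incidences have at most $d$ choices
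of half-edge each, and each of the last $s$ factors of $\pr{dn}{v+s}$ is at
least $n/2$. Hence $\Ee X_H\le\mu_v(2d^2/n)^s$. By independence and
Lemma~\ref{lem:constants},
\[
 \Pp(M_n\ge n+s)\le\sum_{v\le n}\Ee W_v
 \le\exp\bigl(b_dn-s\log n+o(n)\bigr)\le e^{-\eps n+o(n)} .\qedhere
\]
\end{proof}

\section{A lower bound from planted cycles}\label{sec:lower}

Let $k$ be the least even integer with $e^{a_dk}\ge n\log^2n$, and let
$q=\lfloor n/k\rfloor$. Then
\begin{equation}\label{eq:kq}
 k\sim\frac{\log n}{a_d},\qquad q\sim\frac{a_dn}{\log n},\qquad n-k<qk\le n .
\end{equation}
Fix a graph $F$ on $[qk]$ made of $q$ disjoint $k$-cycles. From now on we
consider only embeddings of $F$ whose vertex map is a permutation of $[qk]$, and
$Z$ is the number of these that occur in a uniform pairing.

\begin{proposition}[Second moment]\label{prop:second}
We have $\Ee Z^2\le\exp\bigl(O(n/\log^3n)\bigr)\,(\Ee Z)^2$.
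\end{proposition}

The argument has three parts.
\begin{enumerate}
\item \emph{Align planted cycles.} If $F$ is planted in both graphs, a greedy
procedure preserves its $qk$ edges and almost $q$ others.
\item \emph{Bound the second moment.} We express it through the paths shared by
two embeddings, and reduce it to an estimate on a single $k$-cycle.
\item \emph{Remove the planting.} By Cauchy--Schwarz, a large overlap is not too
unlikely in the original model. By~\eqref{eq:azuma}, almost the same overlap is
then typical.
\end{enumerate}

\subsection{Aligning the cycles}

If we condition on the occurrence of an embedding of $F$, the $dn-2qk$
half-edges that it does not use are uniformly paired. We call them \emph{free}.

\begin{lemma}[Greedy alignment]\label{lem:align}
Fix $\eta\in(0,1/4)$. Conditionally on the occurrence of a given embedding of
$F$ in each of $G_1$ and $G_2$, with probability $1-o(1)$ we have
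$M_n\ge qk+(1-2\eta)q-1$.
\end{lemma}

\begin{proof}
Choose $\lceil\eta q\rceil$ planted cycles in each graph, call them hubs, and
identify the hubs of $G_1$ with those of $G_2$ by an isomorphism. Perform the
following trial until fewer than $\eta q$ cycles are unaligned, but at most
$t=\lceil32q/\eta^2\rceil$ times. Pick a hub vertex that has an unexposed free
half-edge in both graphs, and expose the partner of one such half-edge in each
graph. The trial succeeds if both partners lie on unaligned cycles. In that
case, align these two cycles by an isomorphism matching the vertices of the two
partners. Each success gives a new common edge outside the cycles.

Only $O(q)=o(n)$ half-edges are ever exposed, so a suitable hub vertex always
exists. Before each trial, the unaligned cycles of either graph carry at least
$(d-2)\eta qk-o(n)\ge\eta dn/4$ unexposed free half-edges. Given the past, the
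trial therefore succeeds with probability at least $\eta^2/16$. There are fewer
than $q$ successes in all, so the probability that at least $\eta q$ cycles are
unaligned at the end is at most
$\Pp(\operatorname{Bin}(t,\eta^2/16)<q)=o(1)$. Outside this event there are at
least $(1-2\eta)q-1$ successes. Finish by aligning the remaining cycles
isomorphically and the remaining vertices arbitrarily.
\end{proof}

\subsection{The intersection of two embeddings}

A \emph{path system} on $r$ disjoint $k$-cycles is a spanning subgraph that
omits at least one edge of each cycle. Its components are paths, possibly single
vertices. Its \emph{profile} is $\mm=(m_1,\dots,m_k)$, where $m_\ell$ counts the
components with $\ell$ vertices. Thus $\sum_\ell\ell m_\ell=rk$, and the system
omits exactly $m=\sum_\ell m_\ell$ edges. Let $N_r(\mm)$ be the number of path
systems with profile $\mm$.

Call a profile \emph{admissible} if $d\ge4$ or $m_1=0$. In both cases
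$2m\le(d-2)rk$. For such a profile put
\[
 T_r(\mm)=\frac{N_r(\mm)^2\prod_\ell m_\ell!\,\lambda_\ell^{m_\ell}}
               {\pr{(d-2)rk}{m}},
 \qquad
 \lambda_1=(d-2)(d-3),\quad \lambda_\ell=2(d-2)^2\ \ (\ell\ge2).
\]
For $r=0$ there is only the zero profile, and $T_0=1$.

\begin{lemma}[Counting by shared paths]\label{lem:count}
With the inner sum taken over admissible profiles,
\[
 \frac{\Ee Z^2}{\Ee Z}\le\sum_{r=0}^q\binom qr(2n)^{q-r}\sum_{\mm}T_r(\mm).
\]
\end{lemma}

\begin{proof}
Fix an embedding $\phi_0$ whose vertex map is the identity. By symmetry, the
left side equals $\Ee[Z\mid\phi_0\text{ occurs}]$. Under this conditioning, an
embedding $\phi$ can occur only if each of its pairs either belongs to $\phi_0$
or consists of two free half-edges. The pairs of the first kind form a spanning
subgraph $J$ of $F$. It consists of $q-r$ whole cycles and a path system, with
some profile $\mm$, on the other $r$ cycles. Given $r$ and $\mm$, there are
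$\binom qrN_r(\mm)$ choices of $J$.

Fix $J$. The inverse of the vertex map of $\phi$ sends $J$ into $F$. There are
at most $2n$ choices for this map on each whole cycle of $J$. The paths must
then be sent onto a path system with profile $\mm$ on the $r$ cycles that
remain. There are $N_r(\mm)$ choices of that system and
$2^{m-m_1}\prod_\ell m_\ell!$ choices of the isomorphism. Finally, the free
half-edges of $\phi$ can be chosen in $(d-2)(d-3)$ ways at each isolated vertex
of $J$, and in $d-2$ ways at each end of each longer path. So there are at most
\[
 (2n)^{q-r}N_r(\mm)\prod_\ell m_\ell!\,\lambda_\ell^{m_\ell}
\]
choices of $\phi$, and none unless $\mm$ is admissible. Each has $m$ pairs of
free half-edges, and so occurs with conditional probability
$1/\pr{dn-2qk}{m}\le1/\pr{(d-2)rk}{m}$.
\end{proof}

\subsection{Path systems on a single cycle}

For non-negative weights $w=(w_1,\dots,w_k)$, let
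$\tau(w)=\sum_\mm N_1(\mm)\prod_\ell w_\ell^{m_\ell}$ be the generating function
of the path systems on one $k$-cycle. The generating function for $r$ cycles is
$\tau(w)^r$, so
\begin{equation}\label{eq:coefficient}
 N_r(\mm)\prod_\ell w_\ell^{m_\ell}\le\tau(w)^r .
\end{equation}
For $0<\theta<1$, define
\[
 \Lambda=\Lambda(\theta)=\sum_{\ell\ge1}\lambda_\ell\theta^\ell
 =\lambda_1\theta+\frac{\lambda_2\theta^2}{1-\theta}.
\]
The next lemma takes the place of the renewal estimates in~\cite{KLW}. It
assumes nothing about the distribution $p$.

\begin{lemma}[One cycle]\label{lem:cycle}
Let $0<\theta<1$, let $p$ be any probability distribution on $[k]$, and put
$w_\ell=\sqrt{p_\ell\lambda_\ell\theta^\ell/\Lambda}$. Then
\[
 \tau(w)\le1+(k-1)(1-\theta+\theta^2)^{k/4}\le k .
\]
\end{lemma}

\begin{proof}
Let $A$ be the $k\times k$ matrix with $A_{\ell,1}=w_\ell$ for $\ell\le k$, with
$A_{\ell,\ell+1}=1$ for $\ell<k$, and with all other entries zero. Orient the
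cycle and label each vertex by its position in its own path. This identifies the
path systems with the closed walks of length $k$ along the arcs $\ell\to1$ and
$\ell\to\ell+1$, and it preserves weights. Hence
\[
 \tau(w)=\operatorname{tr}A^k=\sum_{i=1}^kx_i^k,
\]
where $x_1,\dots,x_k$ are the roots of the characteristic polynomial
$x^k-\sum_\ell w_\ell x^{k-\ell}$, listed in decreasing order of modulus.

By Cauchy--Schwarz, $\sum_\ell w_\ell\le1$. The equation
$\sum_\ell w_\ell x^{-\ell}=1$ thus has no solution with $|x|>1$, and so
$|x_1|\le1$. Now apply~\eqref{eq:landau} to the polynomial
$y^k-\sum_\ell w_\ell\theta^{-\ell/2}y^{k-\ell}$, whose roots are
$x_i/\sqrt\theta$. Since $\lambda_\ell\le\lambda_2$ for all $\ell$,
\[
 \frac{|x_1x_2|^2}{\theta^2}
 \le1+\sum_\ell\frac{p_\ell\lambda_\ell}{\Lambda}
 \le1+\frac{\lambda_2}{\Lambda}
 \le1+\frac{1-\theta}{\theta^2}.
\]
Therefore $|x_i|^4\le|x_1x_2|^2\le1-\theta+\theta^2<1$ for every $i\ge2$.
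\end{proof}

\subsection{The second moment}

We choose $\theta$ according to the number of paths. The following calculation
is carried out in Appendix~\ref{app:parameter}.

\begin{lemma}[Choice of $\theta$]\label{lem:theta}
Let $v\le n$ be even and let $1\le m\le(d-2)v/2$. There is $\theta\in(0,1)$ such
that, with $u=(d-1)\theta$,
\[
 \frac{m!\,\Lambda^m}{\pr{(d-2)v}{m}\;\theta^{v}}
 \le(dn)^2\left(\frac{e^{a_d}}{1+(1-u)^2/d^2}\right)^{v}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Fix $r\ge1$ and an admissible profile $\mm$. Take $\theta$ from
Lemma~\ref{lem:theta} with $v=rk$, and take $w$ from Lemma~\ref{lem:cycle} with
$p_\ell=m_\ell/m$. Squaring~\eqref{eq:coefficient} gives
\[
 N_r(\mm)^2\prod_\ell(p_\ell\lambda_\ell)^{m_\ell}
 \le\tau(w)^{2r}\Lambda^m\theta^{-rk}.
\]
Stirling's formula gives
$\prod_\ell m_\ell!\le n^{O(k)}\,m!\prod_\ell p_\ell^{m_\ell}$. Consequently,
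\[
 T_r(\mm)
 \le n^{O(k)}\,\tau(w)^{2r}\,\frac{m!\,\Lambda^m}{\pr{(d-2)rk}{m}\;\theta^{rk}}
 \le n^{O(k)}\bigl(e^{a_dk}B\bigr)^r,
 \qquad
 B=\frac{\tau(w)^2}{\bigl(1+(1-u)^2/d^2\bigr)^{k}} .
\]
If $|1-u|\ge1/2$, then the denominator of $B$ is exponentially large in $k$,
while $\tau(w)\le k$. If $|1-u|<1/2$, then $\frac1{2(d-1)}<\theta<\frac34$, and
Lemma~\ref{lem:cycle} gives $\tau(w)\le1+e^{-\Omega(k)}$. In both cases
$B\le1+k^{-2}$ for large $n$, uniformly in $r$ and $\mm$.

For each $r$ there are at most $(n+1)^k$ profiles. Lemma~\ref{lem:count}, the
binomial theorem and the definition of $k$ now yield
\[
 \frac{\Ee Z^2}{\Ee Z}
 \le n^{O(k)}\Bigl(e^{a_dk}(1+k^{-2})+2n\Bigr)^q
 \le n^{O(k)}e^{a_dn}\left(1+\frac1{k^2}+\frac2{\log^2n}\right)^q .
\]
On the other hand, since $n-qk<k$, Lemma~\ref{lem:constants} gives
\[
 \Ee Z=\frac{(qk)!\,[d(d-1)]^{qk}}{\pr{dn}{qk}}
 \ge\frac{\mu_n}{(d^2n)^k}\ge n^{-O(k)}e^{a_dn}.
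\]
Dividing the two estimates and using~\eqref{eq:kq} proves the proposition.
\end{proof}

\subsection{Removing the planting}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix $\eta\in(0,1/4)$ with $4\eta a_d<\eps$, and put $L=qk+(1-2\eta)q-1$. Let
$Z_i$ be the value of $Z$ for $G_i$. Summing Lemma~\ref{lem:align} over all
pairs of embeddings gives
\[
 \Ee\bigl[Z_1Z_2\mathbf 1_{\{M_n\ge L\}}\bigr]\ge\tfrac12(\Ee Z)^2 .
\]
By Cauchy--Schwarz, independence and Proposition~\ref{prop:second},
\[
 \Pp(M_n\ge L)\ge\frac{(\Ee Z)^4}{4(\Ee Z^2)^2}
 \ge\exp\bigl(-O(n/\log^3n)\bigr).
\]
However, \eqref{eq:azuma} and \eqref{eq:kq} give
\[
 \Pp\bigl(|M_n-\Ee M_n|\ge\eta q\bigr)\le\exp\bigl(-\Omega(n/\log^2n)\bigr),
\]
which is smaller for large $n$. Hence $\Ee M_n\ge L-\eta q$, and with high
probability
\[
 M_n\ge L-2\eta q\ge n+(1-4\eta)q-k-1
 \ge n+(a_d-\eps)\frac n{\log n}.\qedhere
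\]
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

\paragraph{Exact factors.}
Proposition~\ref{prop:second} does not show that $Z>0$ with high probability, so
it does not reprove the theorem of~\cite{KLW}. It does give an approximate
version for every $d\ge3$. The maximum number of vertex-disjoint $k$-cycles
changes by at most $2$ under a switching, and
$\Pp(Z>0)\ge\exp(-O(n/\log^3n))$. The concentration argument above therefore
shows that disjoint $k$-cycles cover all but $o(n)$ vertices with high
probability. It would be interesting to know whether Lemma~\ref{lem:cycle} can
also shorten the proof for exact factors.

\paragraph{The second-order constant.}
We have not narrowed the gap between $a_d$ and $b_d$. The question
from~\cite{DM} of whether $S_n\log n/n$ converges in probability to a constant
is left open here. Our method plants a graph fixed in advance, whereas the upper
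bound allows the common subgraph to depend on both $G_1$ and $G_2$. Using that
freedom is a natural way to try to improve on $a_d$.

\appendix
\section{A technical estimate for the lower bound}\label{app:parameter}

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
Let $K=(d-2)v/2$. The function $\Lambda$ increases continuously from $0$ to
$\infty$ on $(0,1)$, so we can choose $\theta$ with $2/\Lambda=m/(K-m+1)$. The
largest of the $K+1$ terms $\binom Kj(2/\Lambda)^j$ is then attained at $j=m$.
Also, $\pr{2K}{m}\ge(2K-2)(2K-4)\cdots(2K-2m+2)=2^m(K)_m/(2K)$. Thus
\[
 \frac{m!\,\Lambda^m}{\pr{2K}{m}}
 \le\frac{2K}{\binom Km(2/\Lambda)^m}
 \le\frac{2K(K+1)}{(1+2/\Lambda)^K}
 \le\frac{(dn)^2}{(1+2/\Lambda)^K}.
\]
Put $g=\frac{d-2}d(1+2/\Lambda)$. By the definition of $a_d$, we have
$e^{a_d}\theta(1+2/\Lambda)^{(d-2)/2}=u\,g^{(d-2)/2}$. It remains to show that
\begin{equation}\label{eq:gap}
 u\,g^{(d-2)/2}\ge1+\frac{(1-u)^2}{d^2}\qquad(0<u<d-1).
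\end{equation}
In terms of $u$, we have $\Lambda=(d-2)u(d-3+u)/(d-1-u)$, and hence
\[
 g=1+\frac{2(1-u)(d-1+u)}{du(d-3+u)}
  =1+\frac2{d-2}\left(\frac{1-u}{u}+\frac{2(1-u)^2}{du(d-3+u)}\right).
\]
For $d\ge4$, Bernoulli's inequality with exponent $(d-2)/2\ge1$ gives
\[
 u\,g^{(d-2)/2}\ge u+(1-u)+\frac{2(1-u)^2}{d(d-3+u)},
\]
and \eqref{eq:gap} follows because $d-3+u<2d$. For $d=3$ we have $|1-u|<1$ and
\[
 u^2g=1+\tfrac13(1-u)^2\ge\bigl(1+\tfrac19(1-u)^2\bigr)^2,
\]
which is again \eqref{eq:gap}.
\end{proof}

\end{document}
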